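\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\rho}{\varrho}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\boldsymbol{\gamma}}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\pl}{\partial}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\TT}{\mathcal{T}}
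\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\osc}{\operatornamewithlimits{ess\,osc}}

\begin{document}
\title[The optimal modulus of continuity]{The optimal modulus of continuity for
nonlocal parabolic equations with integrable tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the modulus of continuity of locally bounded weak solutions to nonlocal
parabolic equations of $p$-Laplacian type, $p>1$, whose tail is only integrable in time.
It equals the time integral of the tail, as long as this integral vanishes more slowly
than a certain power. Examples show that the modulus is attained both in time and in
space, and the threshold power is identified as a Liouville exponent. The basic estimate
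is uniform as $s\to1$ and allows singular jump measures. For the fractional $p$-Laplacian,
an integrable tail still yields H\"older continuity in space with every exponent below
$\min\{1,sp/(p-1)\}$.
\end{abstract}
\maketitle

\section{Introduction}

Liao \cite{Liao-mod} proved that locally bounded weak solutions to
\begin{equation}\label{Eq:main}
\pl_t u+\LL u=0\quad\text{in }E_T:=E\times(0,T]
\end{equation}
are continuous as soon as their tail is integrable in time. Our purpose is to find the
exact modulus of continuity. Here $E\subset\rn$ is open, and $\LL$ is the operator of
$p$-Laplacian type described in \eqref{Eq:L}--\eqref{Eq:J2}. It has a measurable
coefficient $C_o\le a\le C_1$ and a jump measure $J$, the model being
\[
J_s(x,\d y):=(1-s)|x-y|^{-N-sp}\,\d y .
\]
We write $K_r(x_o)$ for a ball and $Q(r,\tau):=K_r(x_o)\times(t_o-\tau,t_o]$. Given the
vertex $(x_o,t_o)$ and a radius $R$, we set
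\[
\TT(t):=\essup_{x\in K_R(x_o)}\int_{\rn\setminus K_{2R}(x_o)}|u(y,t)|^{p-1}J(x,\d y),
\qquad \Tail(\sig):=\int_{t_o-\sig}^{t_o}\TT(t)\,\d t .
\]

\begin{theorem}[optimal modulus of continuity]\label{Thm:1}
Let $p>1$ and $0<s_o\le s<1$, and assume \eqref{Eq:L}--\eqref{Eq:J2}. Every locally
bounded, local weak solution $u$ to \eqref{Eq:main} is continuous in $E_T$. Moreover,
there are $\al\in(0,1)$ and $\gm>1$, depending only on $\{s_o,p,N,\Lm\}$, with the
following property. Let $R,\om>0$ and $S:=\om^{2-p}R^{sp}$ be such that
$\overline{Q(2R,S)}\subset E_T$ and
\begin{equation}\label{Eq:omega}
\essup_{Q(2R,S)}|u|+\Tail(S)\le\om .
\end{equation}
For $0<\tau\le S$ define
\begin{equation}\label{Eq:Omega}
\Omega(\tau):=\om\Big(\frac{\tau}{S}\Big)^{\al}
+\sup_{\tau\le\sig\le S}\Big(\frac{\tau}{\sig}\Big)^{\al}\Tail(\sig).
\end{equation}
Then
\begin{equation}\label{Eq:est}
\osc_{Q(r,\tau)}u\le\gm\mu\qquad\text{whenever}\quad
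\mu\ge\Omega(\tau),\quad r\le R,\quad r^{sp}\le\mu^{p-2}\tau .
\end{equation}
\end{theorem}

Suppose, in particular, that $\Tail(\tau)\le m(\tau)$ and that $m(\tau)/\tau^\al$ is
non-increasing. Then, up to constants, $u$ varies by at most $m(\tau)$ over a time $\tau$
and over a distance $(\tau m(\tau)^{p-2})^{1/sp}$. Neither bound can be improved, however
close the coefficient is to a constant.

\begin{theorem}[sharpness]\label{Thm:2}
Let $p>1$, $s\in(0,1)$, $J=J_s$ and $C_o<C_1$.

\noindent{\rm(i)} Let $m$ be continuous and non-decreasing on $[0,1]$, with $m(0)=0$ and
$m(1)=1$, and let $m(\tau)/\tau^\vartheta$ be non-increasing for some $\vartheta\in(0,1)$.
There are a coefficient $C_o\le a\le C_1$ and a bounded weak solution $u$ in
$K_3\times(-2,0]$ such that, for the vertex $(0,0)$, $R=1$ and all $\tau\in(0,1]$,
\[
\TT(-\tau)\le C\,m(\tau)/\tau,\qquad \Tail(\tau)\le C\,m(\tau),
\]
while for each $\tau\in(0,1]$ there is $t\in(-\tau,0)$ with
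\[
u(0,t)-u(0,0)\ge\tfrac12m(\tau),\qquad
u(0,t)-u(x,t)\ge\tfrac12m(\tau)\quad\text{if }|x|^{sp}=\tau m(\tau)^{p-2}.
\]

\noindent{\rm(ii)} The supremum in \eqref{Eq:Omega} cannot be replaced by
$\Tail(\min\{C\tau,S\})$, for any choice of $C\ge1$, $\al>0$ and $\gm$.
\end{theorem}

It remains to identify the best $\al$. An exponent $\al\in(0,1]$ in time corresponds,
under intrinsic scaling, to the exponent
\[
\be(\al):=\frac{sp\,\al}{1+(p-2)\al}
\]
in space. Fix $s$, $J=J_s$ and $C_o\le C_1$. For $\al\in(0,1)$, we say that $({\rm L}_\al)$
holds if every weak solution $U$ in $\rn\times(-\infty,0]$, with any coefficient
$C_o\le a\le C_1$, that satisfies
\begin{equation}\label{Eq:growth}
|U(x,t)|\le C\big(1+|t|^\al+|x|^{\be(\al)}\big)\quad\text{for some }C>0
\end{equation}
is constant. Let $\al_*$ be the supremum of all such $\al$.

\begin{theorem}[the best exponent]\label{Thm:3}
For this class of equations $\al_*>0$. The conclusion of Theorem~\ref{Thm:1} holds for
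every $\al\in(0,\al_*)$, with $\gm=\gm(s,p,N,C_o,C_1,\al)$, and for no $\al\in(\al_*,1)$.
If $C_o=C_1$, then $\be(\al_*)=\min\{1,sp/(p-1)\}$.
\end{theorem}

Finally, we give two conditions under which the modulus is of H\"older type.

\begin{theorem}[H\"older moduli]\label{Thm:4}
Let $u$, $R$, $\om$ and $S$ be as in Theorem~\ref{Thm:1}.

\noindent{\rm(i)} Let $\al$ be an exponent given by Theorem~\ref{Thm:1} or
Theorem~\ref{Thm:3}, let $1<q<\infty$, and put $\vartheta=\min\{\al,1-1/q\}$. If
$S^{1-1/q}\|\TT\|_{L^q(t_o-S,t_o)}\le\om$, then
\[
\osc_{Q(r,\tau)}u\le\gm\om\Big[\Big(\frac\tau S\Big)^{\vartheta}
+\Big(\frac rR\Big)^{\be(\vartheta)}\Big]\qquad\text{for }r\le R,\ \tau\le S.
\]
If $J=J_s$ and $C_o<C_1$, no time exponent above $1-1/q$ and no space exponent above
$\be(1-1/q)=\frac{sp(q-1)}{(p-1)q-p+2}$ is possible.

\noindent{\rm(ii)} Let $J=J_s$, and assume that for some $\kappa\in(0,1]$
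\[
|a(x,y,t)-a(x',y,t)|\le\Lm\big(|x-x'|/R\big)^{\kappa}
\quad\text{for }x,x'\in K_R(x_o),\ y\notin K_{2R}(x_o).
\]
Then, with no further condition on the tail, for $0<\be_o\le\kappa$ with $\be_o<\be(\al_*)$,
\[
\osc_{K_r(x_o)}u(\cdot,t_o)\le\gm\om(r/R)^{\be_o}\qquad\text{for }r\le R,
\]
where $\gm=\gm(s,p,N,C_o,C_1,\Lm,\kappa,\be_o)$. For the fractional $p$-Laplacian, every
$\be_o<\min\{1,sp/(p-1)\}$ is allowed.
\end{theorem}

We call $\{s_o,p,N,\Lm\}$ the \emph{data}. In Sections \ref{S:energy}--\ref{S:proof},
$\gm$ denotes constants that depend only on the data, unless we say otherwise.

\subsection{Novelty and Significance}
H\"older estimates for measurable kernels were obtained in \cite{CCV,FK} for $p=2$, and in
\cite{APT,Liao-H} for all $p>1$, with a tail bounded in time. Kassmann and Weidner
\cite{KW} discovered that, for $p=2$, a tail in $L^{1+\ep}$ suffices and a tail in $L^1$
does not. Nonlinear H\"older estimates under $L^{1+\ep}$ conditions are in
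\cite{BK,Liao-mod,KWZ2}. At the endpoint $L^1$, the best estimate known to us is
\cite[Theorem~1.1]{Liao-mod}. In the present notation, it bounds the oscillation at a
distance comparable to $r$ by
\begin{equation}\label{Eq:Liao}
2\om(r/R)^{\be}+\gm\Tail\big(\om^{2-p}(rR)^{sp/2}\big)
\end{equation}
for some small $\be>0$. This estimate enters the Harnack inequality of \cite{Pr-H}, and it
has a counterpart for porous medium equations \cite{Li}. Theorem~\ref{Thm:1} improves it
in three ways.

First, the modulus is sharp. For $\tau\le\sig\le S$ we have
$\Omega(\tau)\le2\om(\tau/\sig)^\al+\Tail(\sig)$, and the choices
$\tau=S(r/R)^{3sp/4}$, $\sig=S(r/R)^{sp/2}$ give back \eqref{Eq:Liao}, up to the values of
the constants. On the other hand, if $\Tail(\tau)=\tau^\vartheta$ with $\vartheta\le\al$,
then \eqref{Eq:est} gives the time exponent $\vartheta$, whereas \eqref{Eq:Liao} gives a
strictly smaller one for every choice of $R$.

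Second, $\al$ and $\gm$ are uniform as $s\to1$. The constants in the nonlinear results
just quoted depend on $s$. Third, the kernel need not be comparable to
$|x-y|^{-N-sp}$, and it need not have a density. Estimates with these two features are
known for linear parabolic equations \cite{FK,KS}, and nonlinear elliptic equations with
singular jump measures are treated in \cite{CK,Schleef}. For $p\ne2$ we know of no earlier
parabolic result of this kind, even with bounded tails.

Theorem~\ref{Thm:2} shows that an integrable tail can destroy uniform H\"older continuity
in space as well as in time; take $m(\tau)=(\log(e/\tau))^{-1/2}$. By
Theorem~\ref{Thm:4}(ii), this loss in space is caused by the roughness of the kernel at
long range. For the fractional $p$-Laplacian, the space exponents below
$\min\{1,sp/(p-1)\}$ were known for tails bounded in time \cite{BLS,Tav,GLT}. See
\cite{JSU,Pr-L} for Lipschitz estimates under such conditions, and \cite{DKLN} for
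gradient estimates with weaker tails when the operator has linear growth.

We use several ideas from earlier work. Absorbing the tail into a function of time is due
to \cite{KW}, and so is the use of a far-away pulse to build examples; see also
\cite{GLT}. The changes of variables in Section~\ref{S:exp} are modelled on those of
DiBenedetto, Gianazza and Vespri \cite{DGV}, brought to nonlocal equations in \cite{APT}.
Lemma~\ref{Lm:shrink}, which is what makes the proof uniform in $s$, is a dyadic form of
the logarithmic estimate (compare \cite{DKP}); it uses the part of the energy carried by
large jumps, as in \cite{CCV,Cozzi}. Intermediate scales are controlled by a small
exponent as in \cite{Sil}, and Theorem~\ref{Thm:3} follows the blow-up method of
\cite{Simon,Serra}.

We do not settle the endpoint $\al=\al_*$, nor do we compute $\al_*$ when $C_o<C_1$. As in
\cite{Liao-mod}, local boundedness is assumed; see \cite{KWZ1} for boundedness estimates
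with a time-integrated tail.

\subsection{Definitions and Notation}
Put $\Phi(z):=|z|^{p-2}z$. Formally,
\begin{equation}\label{Eq:L}
\LL u(x,t)=2\,{\rm P.V.}\int_{\rn}a(x,y,t)\,\Phi\big(u(x,t)-u(y,t)\big)J(x,\d y),
\end{equation}
where $a$ is a Borel function, symmetric in $(x,y)$, with
$\Lm^{-1}\le C_o\le a\le C_1\le\Lm$. Each $J(x,\cdot)$ is a Borel measure on
$\rn\setminus\{x\}$, measurable in $x$, and $\d J:=J(x,\d y)\,\d x$ is symmetric in
$(x,y)$. By symmetry, changing a function on a Lebesgue null set does not affect integrals
with respect to $\d J$. For $D\subset\rn$ we write
\begin{gather*}
[v]_D^p:=\iint_{D\times D}|v(x)-v(y)|^p\,\d J,\\
\EE_D(v,\vp):=\iint_{D\times D}a\,\Phi\big(v(x)-v(y)\big)\big(\vp(x)-\vp(y)\big)\,\d J .
\end{gather*}
We assume that for all $x\in\rn$, $r>0$ and bounded measurable $v$,
\begin{gather}
\int_{\rn}\min\big\{1,|x-y|^p/r^p\big\}\,J(x,\d y)\le\Lm r^{-sp},\label{Eq:J1}\\
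\int_{K_r(x)}\big|v-(v)_{K_r(x)}\big|^p\,\d y\le\Lm r^{sp}[v]^p_{K_{\Lm r}(x)},\label{Eq:J2}
\end{gather}
where $(v)_K$ is the mean of $v$ over $K$. The measure $J_s$ satisfies both conditions
with $\Lm=\Lm(s_o,p,N)$; for \eqref{Eq:J2} see \cite{BBM,Ponce}. So does the sum of the
one-dimensional measures $J_s$ along the coordinate axes, as one sees by applying the
one-dimensional inequality in each variable on a cube.

A \emph{testing function} in $G\times I$ is a bounded $\vp\in W^{1,2}(I;L^2(\rn))$, with
compact support in the interior of $G\times I$ and $\int_I[\vp]_{\rn}^p\,\d t<\infty$. A
measurable $u:\rn\times(0,T]\to\mathbb R$, locally bounded in $E_T$, is a \emph{local weak
solution} if, for all open $G\Subset D\Subset E$ and compact intervals $I\subset(0,T]$, we
have $u\in C(I;L^2(D))$,
\[
\int_I\Big([u]_D^p+\essup_{x\in G}\int_{\rn\setminus D}|u(y,t)|^{p-1}J(x,\d y)\Big)\d t<\infty,
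\]
and $-\iint u\,\pl_t\vp\,\d x\d t+\int_I\EE_{\rn}(u,\vp)\,\d t=0$ for all testing functions
in $G\times I$. For $J=J_s$, this includes all locally bounded solutions in the sense of
\cite{Liao-mod}, and $\TT(t)$ is comparable to
$(1-s)\int_{\rn\setminus K_{2R}(x_o)}|u|^{p-1}|y-x_o|^{-N-sp}\,\d y$.

Condition \eqref{Eq:omega} can always be met. Indeed, if $|u|\le M$ near the vertex, then
\eqref{Eq:J1} gives $\Tail(S)\le\Lm M^{p-1}\om^{2-p}+C$ for small $R$, where $C$ is a tail
taken at a fixed radius. So one takes first $\om$ large and then $R$ small.

From now on, the center of a ball and the vertex of a cylinder are the origin unless they
are displayed.

\section{Energy Estimates}\label{S:energy}

We begin by moving the long jumps to the right-hand side. Let $G\subset D$ be bounded open
sets and $I=[t_1,t_2]$. We say that
\begin{equation}\label{Eq:loc}
\pl_tu+\LL_Du=f\quad\text{in }G\times I
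\end{equation}
if $u\in C(I;L^2(D))$ is bounded,
$\int_I\big([u]_D^p+\|f(\cdot,t)\|_{L^\infty(G)}\big)\d t<\infty$, and
\[
-\iint u\,\pl_t\vp\,\d x\d t+\int_I\EE_D(u,\vp)\,\d t=\iint f\vp\,\d x\d t
\]
for all testing functions in $G\times I$. If $G\Subset D\Subset E$, a local weak solution
to \eqref{Eq:main} satisfies \eqref{Eq:loc} with
\begin{equation}\label{Eq:f}
f(x,t)=-2\int_{\rn\setminus D}a\,\Phi\big(u(x,t)-u(y,t)\big)J(x,\d y).
\end{equation}
If $u$ satisfies \eqref{Eq:loc} and $c$ is a constant, then
\begin{equation}\label{Eq:scale}
\pm\om^{-1}\big(u(x_o+\rho x,t_o+\sig t)-c\big),\qquad\text{where }\rho^{sp}=\om^{p-2}\sig,
\end{equation}
satisfies an equation of the same form. Its right-hand side is $\pm\sig\om^{-1}f$, and its
jump measure is $(x,A)\mapsto\rho^{sp}J(x_o+\rho x,x_o+\rho A)$. This scaling preserves
\eqref{Eq:J1} and \eqref{Eq:J2}, and it leaves $J_s$ unchanged.

Let $\cB:=K_{5\Lm}$. We denote by $\cS(I)$ the set of bounded, non-negative
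$v\in C(I;L^2(\cB))$ with $\int_I[v]_\cB^p\,\d t<\infty$ such that, for some symmetric
coefficient $\Lm^{-1}\le a\le\Lm$,
\begin{equation}\label{Eq:S}
-\iint v\,\pl_t\vp\,\d x\d t+\int_I\EE_\cB(v,\vp)\,\d t
+2^p\Lm^2\iint v^{p-1}\vp\,\d x\d t\ge0
\end{equation}
for all non-negative testing functions in $K_{4\Lm}\times I$. No tail appears in this
class. The first lemma shows how to enter it, and the second gives its invariance.

\begin{lemma}\label{Lm:shift}
Let $u$ satisfy \eqref{Eq:loc} with $G=K_{4\Lm}$ and $D\supset\cB$, and let $u\ge0$ in
$\cB\times I$. Put
\[
g(t):=\essup_{x\in K_{4\Lm}}\Big(|f(x,t)|+2^p\Lm\int_{D\setminus\cB}u_-^{p-1}(y,t)J(x,\d y)\Big).
\]
Then $v:=u+\int_{t_1}^tg$ belongs to $\cS(I)$.
\end{lemma}

\begin{proof}
For $x\in K_{4\Lm}$ we have $J(x,\rn\setminus\cB)\le\Lm$ by \eqref{Eq:J1}, and
$\Phi(u(x)-u(y))\le2^{p-1}(u^{p-1}(x)+u_-^{p-1}(y))$. Hence, for $\vp\ge0$,
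\[
\EE_D(u,\vp)-\EE_\cB(u,\vp)\le\int\vp(x)\Big(2^p\Lm^2u^{p-1}(x)
+2^p\Lm\int_{D\setminus\cB}u_-^{p-1}J(x,\d y)\Big)\d x .
\]
Since $\EE_\cB(v,\vp)=\EE_\cB(u,\vp)$, $u\le v$ and $\pl_t(v-u)=g$, we obtain \eqref{Eq:S}.
\end{proof}

\begin{lemma}\label{Lm:change}
Let $v\in\cS(I)$, and let $k\in C^1(I)$ be positive and non-increasing. Set
$\hat t(t):=\int_{t_1}^tk^{p-2}$ and $w(x,\hat t(t)):=v(x,t)/k(t)$. Then
$w\in\cS([0,\hat t(t_2)])$.
\end{lemma}

\begin{proof}
Given a testing function $\psi\ge0$, use $\vp(x,t)=\psi(x,\hat t(t))/k(t)$ in
\eqref{Eq:S}. By homogeneity, the last two terms become the corresponding terms for $w$
and $\psi$. For the first term,
\[
-v\,\pl_t\vp=-k^{p-2}w\,\pl_{\hat t}\psi+v\psi k'/k^2\le-k^{p-2}w\,\pl_{\hat t}\psi,
\]
and $k^{p-2}\d t=\d\hat t$.
\end{proof}

\begin{proposition}\label{Prop:energy}
Let $v\in\cS(I)$, $k>0$ and $0<r<r'\le4\Lm$. Let $0\le\z\le1$ have compact support in
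$K_{r'}$, equal $1$ on $K_r$, and have Lipschitz constant at most $2/(r'-r)$. Put
$w:=(k-v)_+$ and
\[
y_k(t):=k^{-2}\int w^2\z^p\,\d x,\qquad
e_{k,r}(t):=k^{-p}\iint_{K_r\times K_r}|v(x)-v(y)|^{p-1}|w(x)-w(y)|\,\d J .
\]
Then, for all $t'<t''$ in $I$,
\[
k^{2-p}\big(y_k(t'')-y_k(t')\big)+\frac1\Lm\int_{t'}^{t''}e_{k,r}\,\d t
\le\frac{\gm}{(r'-r)^p}\int_{t'}^{t''}\big|\{v(\cdot,t)<k\}\cap K_{r'}\big|\,\d t .
\]
\end{proposition}

\begin{proof}
Testing \eqref{Eq:S} with $w\z^p$ on $(t',t'')$ gives
\begin{equation}\label{Eq:test}
\frac12\int w^2\z^p\,\d x\Big|_{t'}^{t''}-\int_{t'}^{t''}\EE_\cB(v,w\z^p)\,\d t
\le2^p\Lm^2\int_{t'}^{t''}\!\!\int v^{p-1}w\z^p\,\d x\d t .
\end{equation}
To justify this, let $v_h$ be the forward Steklov average, let $\chi\ge0$ be a smooth
cutoff in time, and test with the backward average of $\vp_h=\chi(k-v_h)_+\z^p$. The
differences $\vp_h(x,t)-\vp_h(y,t)$ are bounded in $L^p(\d J\d t)$ and converge a.e.\
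along a subsequence, hence weakly. The averages of $a\Phi(v(x)-v(y))$ converge strongly in
the dual space. So we may let $h\to0$, and then let $\chi$ tend to the indicator of
$(t',t'')$.

By symmetry it suffices to consider pairs with $d:=v(y)-v(x)>0$. For such a pair, the
integrand of $-\EE_\cB(v,w\z^p)$ is $aX$, where
$X=d^{p-1}\big(w(x)\z^p(x)-w(y)\z^p(y)\big)$. If $\z(x)\ge\z(y)$ or $w(y)=0$, then
$X\ge d^{p-1}(w(x)-w(y))\z^p(x)$. Otherwise $v(y)<k$, $y\in K_{r'}$ and $d=w(x)-w(y)$, and
Young's inequality gives
\[
X=d^p\z^p(y)-d^{p-1}w(x)\big(\z^p(y)-\z^p(x)\big)
\ge\tfrac12d^p\z^p(y)-\gm k^p|\z(x)-\z(y)|^p .
\]
By \eqref{Eq:J1}, $\int|\z(x)-\z(y)|^pJ(y,\d x)\le\gm(r'-r)^{-sp}\le\gm(r'-r)^{-p}$.
Therefore
\[
-\EE_\cB(v,w\z^p)\ge\frac{k^p}{2\Lm}e_{k,r}-\frac{\gm k^p}{(r'-r)^p}\big|\{v<k\}\cap K_{r'}\big| .
\]
Insert this in \eqref{Eq:test}, use $v^{p-1}w\le k^p$, and multiply by $2k^{-p}$.
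\end{proof}

\section{Preliminary Tools}

We use \eqref{Eq:J2} in the following form. If $\psi$ vanishes on a subset of $K_r(x)$ of
measure at least $\theta|K_r|$, then its mean is controlled by the left-hand side of
\eqref{Eq:J2}, and so
\begin{equation}\label{Eq:poinc}
\int_{K_r(x)}|\psi|^p\,\d y\le\gm\theta^{-1}r^{sp}[\psi]^p_{K_{\Lm r}(x)} .
\end{equation}
This also replaces the Sobolev inequality in De Giorgi's iteration.

\begin{lemma}\label{Lm:DG}
For each $\theta>0$ there is $\nu(\theta)>0$, depending only on $\theta$ and the data,
with the following property. Let $k>0$, $|I|=\theta k^{2-p}$ and $v\in\cS(I)$. If
\[
\big|\{v<k\}\cap(K_2\times I)\big|\le\nu(\theta)|I|,
\]
then $v\ge k/2$ a.e.\ in $K_1\times I'$, where $I'$ is the later half of $I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lm:change} we may assume $k=1$ and $I=[0,\theta]$. In this proof $\gm$ may
depend on $\theta$. For $n\ge0$ let
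\[
k_n=\tfrac12+2^{-n-1},\qquad r_n=1+2^{-n},\qquad t_n=\tfrac\theta2(1-2^{-n}),\qquad w_n=(k_n-v)_+,
\]
and put $A_n(t)=|\{v(\cdot,t)<k_n\}\cap K_{r_n}|$ and $Y_n=\int_{t_n}^\theta A_n\,\d t$.
Choose $t'\in(t_n,t_{n+1})$ with $A_n(t')\le Y_n/(t_{n+1}-t_n)$, and apply
Proposition~\ref{Prop:energy} from $t'$, with the level $k_n$ and the radii $r_{n+1}<r_n$.
We have $w_n\ge2^{-n-2}$ on $\{v<k_{n+1}\}$, and
$[w_{n+1}]^p_{K_{r_{n+1}}}\le e_{k_n,r_{n+1}}$. Thus
\[
Y_n+\sup_{t_{n+1}\le t\le\theta}A_{n+1}(t)+\int_{t_{n+1}}^\theta[w_{n+1}]^p_{K_{r_{n+1}}}\d t
\le M:=\gm2^{(p+2)n}Y_n .
\]
We may assume $M>0$. Define $r$ by $|K_r|=2M$, and let $\kappa=s_op/N$.

Suppose $\Lm r\le2^{-n-2}$. Cover $K_{r_{n+2}}$ by the balls $K_r(x_i)$, where $\{x_i\}$
is a maximal $r$-separated subset of $K_{r_{n+2}}$. The balls $K_{\Lm r}(x_i)$ lie in
$K_{r_{n+1}}$ and have bounded overlap. For $t\ge t_{n+1}$, the function $w_{n+1}$ vanishes
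on at least half of each $K_r(x_i)$. Summing \eqref{Eq:poinc} over $i$, and using
$r^{sp}\le r^{s_op}\le\gm M^\kappa$, we get
\[
Y_{n+2}\le2^{(n+3)p}\int_{t_{n+1}}^\theta\int_{K_{r_{n+2}}}w_{n+1}^p\,\d x\d t
\le\gm2^{np}M^{1+\kappa}.
\]
If instead $\Lm r>2^{-n-2}$, then $M\ge2^{-nN}/\gm$, and
$Y_{n+2}\le M\le\gm2^{np}M^{1+\kappa}$ again. Hence $Y_{n+2}\le\gm b^nY_n^{1+\kappa}$, with
$b>1$ depending on the data. It follows that $Y_{2n}\to0$ if $Y_0$ is small enough.
\end{proof}

Next we carry measure information forward in time. Put $\ep_*:=2^{-N-4}$.

\begin{lemma}\label{Lm:prop}
There is $\dl\in(0,1)$, depending only on the data, such that the following holds for
$v\in\cS(I)$, $k>0$ and $t'\le t''$ in $I$.

\noindent{\rm(a)} If $|\{v(\cdot,t')\ge k\}\cap K_1|\ge\frac12|K_1|$ and
$t''-t'\le\dl k^{2-p}$, then
\[
\big|\{v(\cdot,t'')\ge\ep_*k\}\cap K_2\big|\ge\tfrac18|K_1| .
\]

\noindent{\rm(b)} In every case,
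\[
\big|\{v(\cdot,t'')<k/2\}\cap K_2\big|\le4\big|\{v(\cdot,t')<k\}\cap K_3\big|+\gm k^{p-2}(t''-t').
\]
\end{lemma}

\begin{proof}
Part (b) is Proposition~\ref{Prop:energy} with the radii $2$ and $3$. For (a), use the
radii $1$ and $2$. The quantity $\int\big(1-(1-v/k)_+^2\big)\z^p\,\d x$ is at least
$\frac12|K_1|$ at time $t'$. So it is at least $\frac12|K_1|-\gm\dl\ge\frac14|K_1|$ at time
$t''$, if $\dl$ is small. The integrand is at most $\min\{1,2v/k\}$, so the set
$\{v<\ep_*k\}$ contributes at most $2\ep_*|K_2|=\frac18|K_1|$.
\end{proof}

The last tool shrinks the set on which $v$ is small.

\begin{lemma}\label{Lm:shrink}
Let $v\in\cS(I)$ and $k>0$, and assume $|\{v(\cdot,t)\ge k\}\cap K_2|\ge\frac18|K_1|$ for
all $t\in I$. Then, for every integer $n\ge1$,
\[
\int_I\big|\{v(\cdot,t)\le2^{-n}k\}\cap K_3\big|\,\d t
\le\gm n^{1-p}\Big(|I|+\max_{0\le j\le n}(2^{-j}k)^{2-p}\Big).
\]
\end{lemma}

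\begin{proof}
Let $k_j=2^{-j}k$. Let $h=1/k_j$ on $(k_{j+1},k_j]$ for $0\le j<n$, and $h=0$ elsewhere.
The function $\Psi(z)=\int_z^\infty h$ vanishes for $z\ge k$ and equals $n/2$ for
$z\le k_n$. For $z<z'$, H\"older's inequality gives
\[
|\Psi(z)-\Psi(z')|^p\le(z'-z)^{p-1}\int_z^{z'}h^p
\le\sum_{j=0}^{n-1}k_j^{-p}(z'-z)^{p-1}\big|(k_j-z)_+-(k_j-z')_+\big| .
\]
Applying \eqref{Eq:poinc} to $\Psi(v)$ in $K_3$, we find, for each time,
\[
(n/2)^p\big|\{v\le k_n\}\cap K_3\big|\le\gm[\Psi(v)]^p_{K_{3\Lm}}\le\gm\sum_{j=0}^{n-1}e_{k_j,3\Lm}.
\]
Proposition~\ref{Prop:energy} with the radii $3\Lm$ and $4\Lm$ gives
$\int_Ie_{k_j,3\Lm}\,\d t\le\gm(|I|+k_j^{2-p})$. It remains to sum over $j$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:1}}\label{S:proof}

\subsection{Expansion of Positivity}\label{S:exp}

\begin{proposition}\label{Prop:exp}
There are $0<T_1<T_2$ and $\eta_o\in(0,1)$, depending only on the data, such that every
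$v\in\cS([0,T_2])$ with $|\{v(\cdot,0)\ge1\}\cap K_1|\ge\frac12|K_1|$ satisfies
$v\ge\eta_o$ a.e.\ in $K_1\times(T_1,T_2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lm:prop}(a), for $0<k\le1$ and $t\in[0,T_2]$,
\begin{equation}\label{Eq:meas}
\big|\{v(\cdot,t)\ge\ep_*k\}\cap K_2\big|\ge\tfrac18|K_1|\qquad\text{if }t\le\dl k^{2-p}.
\end{equation}

\emph{The case $p=2$.} Take $T_2=\dl$. By \eqref{Eq:meas} and Lemma~\ref{Lm:shrink}, the
set $\{v\le2^{-n}\ep_*\}\cap(K_2\times[0,\dl])$ has measure at most $\gm/n$. Choose $n$
with $\gm/n\le\nu(\dl)\dl$ and apply Lemma~\ref{Lm:DG}.

\emph{The case $p>2$.} Let $k(t)=(1+t/\dl)^{-1/(p-2)}$, and let $w$ and
$\hat t=\dl\log(1+t/\dl)$ be as in Lemma~\ref{Lm:change}. Since $t\le\dl k(t)^{2-p}$,
\eqref{Eq:meas} gives $|\{w\ge\ep_*\}\cap K_2|\ge\frac18|K_1|$ at all times. Put
$L=(2^{-n}\ep_*)^{2-p}$, and define $T_1$, $T_2$ by $\hat t(T_1)=L/2$, $\hat t(T_2)=L$. By
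Lemma~\ref{Lm:shrink},
\[
\big|\{w\le2^{-n}\ep_*\}\cap(K_2\times[0,L])\big|\le\gm n^{1-p}L\le\nu(1)L,
\]
once $n$ is fixed large enough. Lemma~\ref{Lm:DG}, applied to $w$, yields
$v\ge2^{-n-1}\ep_*k(T_2)$ a.e.\ in $K_1\times(T_1,T_2)$.

\emph{The case $p<2$.} Take $T_2=\dl$, $h=\min\{\ep_*^{2-p},\dl/2\}$ and
$M=n2^{n(2-p)}$, with $n$ to be chosen. Fix $\bar t\in[\dl/2,\dl]$ and let
\[
k(t)=\big(M(\bar t-t)\big)^{\frac1{2-p}}\qquad\text{on }
I=\big[\bar t-h/M,\ \bar t-e^{-M}h/M\big]\subset[0,\dl].
\]
Then $k\le\ep_*$ on $I$, and $\int_Ik^{p-2}\,\d t=1$. The function $w$ of
Lemma~\ref{Lm:change} therefore belongs to $\cS([0,1])$. By \eqref{Eq:meas} with $k=1$, it
satisfies $|\{w\ge1\}\cap K_2|\ge\frac18|K_1|$ at all times. Lemma~\ref{Lm:shrink} provides
$t'\in I$ such that
\[
\big|\{v(\cdot,t')\le\bar k\}\cap K_3\big|\le\gm n^{1-p},\qquad\bar k:=2^{-n}k(t').
\]
Our choice of $M$ gives $\bar k^{p-2}(\bar t-t')=1/n$. Moreover,
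$\bar k/2\ge k_o:=2^{-n-1}(e^{-M}h)^{1/(2-p)}$, and $k_o$ does not depend on $\bar t$. By
Lemma~\ref{Lm:prop}(b),
\[
\big|\{v(\cdot,\bar t)<k_o\}\cap K_2\big|\le\gm\big(n^{1-p}+n^{-1}\big)\le\nu(1)
\qquad\text{for all }\bar t\in[\dl/2,\dl],
\]
once $n$ is fixed large enough. Since $k_o^{2-p}\le\dl/2$, we conclude by applying
Lemma~\ref{Lm:DG} on $[\dl-k_o^{2-p},\dl]$.
\end{proof}

\subsection{The First Step}

\begin{lemma}\label{Lm:step}
There are $c,\eta,\ep_o\in(0,\frac12)$, depending only on the data, with the following
property. Let $\rho^{sp}=\om^{p-2}\sig$, and let $u$ satisfy \eqref{Eq:loc} in
$K_\rho\times[-\sig,0]$. Suppose that in this cylinder $u$ takes its values in a closed
interval $V$ of length $\om$, and that
\begin{equation}\label{Eq:small}
\int_{-\sig}^0\essup_{x\in K_{\rho/2}}\Big(|f(x,t)|
+\int_{D\setminus K_\rho}\dist\big(u(y,t),V\big)^{p-1}J(x,\d y)\Big)\d t\le\ep_o\om .
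\end{equation}
Then $\osc_{Q(c\rho,c\sig)}u\le(1-\eta)\om$.
\end{lemma}

\begin{proof}
Fix $c_1\le1/(10\Lm)$ with $2^{p-2}T_2c_1^{s_op}\le1$. Put $r=c_1\rho$ and
$\theta=(\om/2)^{2-p}r^{sp}$, so that $2^{p-2}c_1^p\sig\le\theta\le\sig/T_2$. Replacing $u$
by $-u$ if necessary, we may assume that $u(\cdot,-T_2\theta)\ge\min V+\om/2$ on at least
half of $K_r$. The function
\[
\tilde u(x,t)=\frac2\om\Big(u\big(rx,\theta(t-T_2)\big)-\min V\Big)
\]
is of the form \eqref{Eq:scale}, and it is non-negative in $\cB\times[0,T_2]$. By
\eqref{Eq:small}, the function $g$ of Lemma~\ref{Lm:shift} satisfies
$\int_0^{T_2}g\le2^{p+1}\Lm\ep_o\le\eta_o/2$ for a suitable $\ep_o$.
Proposition~\ref{Prop:exp}, applied to $\tilde u+\int_0^tg$, gives $\tilde u\ge\eta_o/2$
in $K_1\times(T_1,T_2)$. The claim follows with $\eta=\eta_o/4$ and
$c=\min\{c_1,2^{p-2}c_1^p(T_2-T_1)\}$.
\end{proof}

\subsection{The Induction}
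We isolate the outcome of the induction, since it will be used again for larger exponents.
Given $\al\in(0,1)$, write
\[
\be=\be(\al),\qquad\rho(\sig):=\sig^{\al/\be},\qquad P_\sig:=Q\big(\rho(\sig),\sig\big).
\]
Thus $\rho(\sig)^{sp}=(\sig^\al)^{p-2}\sig$.

\begin{definition}\label{Def:decay}
Consider a class of operators that is invariant under \eqref{Eq:scale}. We call $\al$ a
\emph{decay exponent} for this class, with constant $\ep\in(0,1)$, if the following holds.
Let $u$ satisfy \eqref{Eq:loc} in $K_1\times[-1,0]$, with $\osc_{D\times[-1,0]}u\le\ep$.
Let $0<\tau\le1$, and assume that
\begin{equation}\label{Eq:decay}
\int_{-\sig}^0\|f(\cdot,t)\|_{L^\infty(K_{\rho(\sig)})}\,\d t
\le\ep\Big(\sig^\al+\osc_{P_\sig}u\Big)\qquad\text{for all }\sig\in[\tau,1].
\end{equation}
Then $\osc_{P_\tau}u\le\tau^\al$.
\end{definition}

\begin{proposition}\label{Prop:ind}
The class of all operators satisfying \eqref{Eq:L}--\eqref{Eq:J2} has a decay exponent
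$\al$, with a constant $\ep$, both depending only on the data.
\end{proposition}

\begin{proof}
Let $\lm=c^{2p}$, with $c$ from Lemma~\ref{Lm:step}. Choose $\al$ so small that
$\al|p-2|\le\frac13$, $\lm^\al\ge1-\eta$, and
\begin{equation}\label{Eq:alpha}
2^p\Lm\sum_{j=1}^\infty(\lm^{-\al j}-1)^{p-1}\lm^{(j-1)/2}\le\frac{\ep_o}2 .
\end{equation}
This is possible by dominated convergence. Let $\ep=\min\{\lm,\ep_o/4\}$.

Write $\tau=\lm^{n_*}\sig_0$ with $\sig_0\in(\lm,1]$ and an integer $n_*\ge0$. Put
$\sig_n=\lm^n\sig_0$, $\om_n=\sig_n^\al$ and $\rho_n=\rho(\sig_n)$. Then
\[
(\rho_{n+1}/\rho_n)^{sp}\le\lm^{1/2},\qquad\rho_{n+1}\le c\rho_n,\qquad\sig_{n+1}\le c\sig_n .
\]
We construct closed intervals $V_0\supset V_1\supset\dots\supset V_{n_*}$, with
$|V_n|=\om_n$, such that $u\in V_n$ a.e.\ in $P_{\sig_n}$. Since $\ep\le\om_0$, we can
choose $V_0$ so that $u\in V_0$ a.e.\ in all of $D\times[-1,0]$.

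Suppose that $V_0,\dots,V_n$ have been found and $n<n_*$. We check \eqref{Eq:small} for
$\rho_n$, $\sig_n$ and $V_n$. By \eqref{Eq:decay}, the term with $f$ is at most
$2\ep\om_n\le\ep_o\om_n/2$. If $n=0$, the other term vanishes. If $n\ge1$, split
$D\setminus K_{\rho_n}$ into the sets $G_0=D\setminus K_{\rho_1}$ and
$G_i=K_{\rho_i}\setminus K_{\rho_{i+1}}$, $1\le i<n$. On $G_i\times(-\sig_n,0)$ we have
\[
\dist(u,V_n)\le\om_i-\om_n=\big(\lm^{-\al(n-i)}-1\big)\om_n .
\]
For $x\in K_{\rho_n/2}$, \eqref{Eq:J1} gives
\[
J(x,G_i)\le\Lm(\rho_{i+1}/2)^{-sp}\le2^p\Lm\,\lm^{(n-i-1)/2}\rho_n^{-sp}.
\]
Since $\sig_n\om_n^{p-1}\rho_n^{-sp}=\om_n$, \eqref{Eq:alpha} bounds the second term in
\eqref{Eq:small} by $\ep_o\om_n/2$. Lemma~\ref{Lm:step} now gives
$\osc_{P_{\sig_{n+1}}}u\le(1-\eta)\om_n\le\om_{n+1}$, so that $V_{n+1}$ exists. The case
$n=n_*$ is the assertion.
\end{proof}

\subsection{Modulus of Continuity}\label{S:mod}

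\begin{proposition}\label{Prop:mod}
Let $\al$ be a decay exponent with constant $\ep$. Let $u$ satisfy \eqref{Eq:loc} in
$K_1\times[-1,0]$, with $|u|\le1$ in $D\times[-1,0]$. Suppose that $\tau\in(0,1]$,
$\mu>0$ and $C\ge1$ satisfy
\begin{equation}\label{Eq:morrey}
\sig^\al+\int_{-\sig}^0\|f(\cdot,t)\|_{L^\infty(K_1)}\,\d t\le C\mu(\sig/\tau)^\al
\qquad\text{for all }\sig\in[\tau,1].
\end{equation}
Then $\osc_{Q(r,\tau)}u\le\gm\mu$ whenever $r\le1$ and $r^{sp}\le\mu^{p-2}\tau$, where
$\gm=\gm(p,\al,\ep,C)$.
\end{proposition}

\begin{proof}
Let $\om_0=2/\ep$. For $A\ge C/\ep$, define $\tau_0$ and $\rho_0$ by
\[
A\mu(\tau_0/\tau)^\al=\om_0,\qquad\rho_0^{sp}=\om_0^{p-2}\tau_0 .
\]
By \eqref{Eq:morrey} we have $\tau^\al\le C\mu$, so that $\tau_0^\al\le C\om_0/A$. We can
therefore fix $A=A(p,\al,\ep,C)$ such that $\tau_0\le1$ and $\rho_0\le1$. Let
$B=A^{1/(p-1)}$. If $B\tau>\tau_0$, then $AB^\al\mu>2$, and there is nothing to prove.

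Otherwise, consider $\tilde u(x,t)=u(\rho_0x,\tau_0t)/\om_0$. Its oscillation is at most
$\ep$. For $\sig\in[\tau/\tau_0,1]$, its right-hand side $\tilde f$ satisfies
\[
\int_{-\sig}^0\|\tilde f(\cdot,t)\|_{L^\infty(K_1)}\,\d t
\le\frac{C\mu}{\om_0}\Big(\frac{\sig\tau_0}\tau\Big)^\al=\frac CA\sig^\al\le\ep\sig^\al .
\]
Apply Definition~\ref{Def:decay} at the scale $B\tau/\tau_0$ and return to $u$. This gives
\[
\osc_{Q(\rho,B\tau)}u\le AB^\al\mu,\qquad\text{where }\rho^{sp}=(AB^\al\mu)^{p-2}B\tau .
\]
Finally, $A^{p-2}B^{1+(p-2)\al}\ge1$. This is clear for $p\ge2$, and for $p<2$ it follows
from $1+(p-2)\al\ge p-1$. Hence $\rho\ge r$.
\end{proof}

We first deduce continuity. Let $F(t)=\|f(\cdot,t)\|_{L^\infty(K_1)}$. Distinguishing
$\sig\le\sqrt\tau$ from $\sig>\sqrt\tau$, we see that \eqref{Eq:morrey} holds with $C=1$ and
\begin{equation}\label{Eq:mu}
\mu=\tau^{\al/2}\big(1+\|F\|_{L^1}\big)+\sup_{|I|\le\sqrt\tau}\int_IF\,\d t,
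\end{equation}
where $I$ runs over subintervals of $[-1,0]$. This quantity tends to zero with $\tau$. Now
let $u$ satisfy \eqref{Eq:loc} in some $G\times[t_1,t_2]$. By \eqref{Eq:scale}, the
estimate applies, in cylinders of one fixed size, at every vertex in a compact subset of
$G\times(t_1,t_2]$. So $u$ has a continuous representative there. Moreover, uniformly
bounded solutions are locally equicontinuous if their functions
$t\mapsto\|f(\cdot,t)\|_{L^\infty(G)}$ are equi-integrable.

To prove \eqref{Eq:est}, we use \eqref{Eq:scale} to reduce to $R=S=\om=1$. Then $u$
satisfies \eqref{Eq:loc} with $G=K_1$ and $D=K_2$. By \eqref{Eq:f} and \eqref{Eq:J1}, we
have $|f|\le\gm(1+\TT)$. Hence, for $\sig\in[\tau,1]$,
\[
\sig^\al+\int_{-\sig}^0F\,\d t\le\gm\big(\sig^\al+\Tail(\sig)\big)\le\gm\,\Omega(\tau)(\sig/\tau)^\al .
\]
Proposition~\ref{Prop:mod} now gives \eqref{Eq:est} for every decay exponent $\al$. In
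view of Proposition~\ref{Prop:ind}, Theorem~\ref{Thm:1} is proved.\qed

\section{Proof of Theorem~\ref{Thm:2}}

In this section $J=J_s$, and constants may depend on $s$, $C_o$ and $C_1$. Let $\LL_o$ be
the operator with the constant coefficient $a_o=(C_o+C_1)/2$. We first show that a tail
can imitate any source term.

\begin{lemma}\label{Lm:real}
Let $|U|\le1$ in $\rn\times I$, and let $\pl_tU+\LL_oU=f$ weakly in $K_3\times I$, where
$|f(x,t)|\le g(t)$ and $g\in L^1(I)$. Then there are a coefficient $C_o\le a\le C_1$ and a
weak solution $u$ to $\pl_tu+\LL u=0$ in $K_3\times I$, such that $u=U$ in $K_4\times I$
and $|u|^{p-1}\le\gm(1+g(t))$ in $\rn\times I$.
\end{lemma}

\begin{proof}
Let $G_\pm=K_1(\pm Le_1)$ and $h(t)=H(1+g(t))^{1/(p-1)}$, with $L,H\ge6$ to be chosen. Set
$u=\pm h(t)$ on $G_\pm$ and $u=U$ elsewhere. Set $a(x,y,t)=a(y,x,t)=a_o\pm b(x,t)$ for
$x\in K_3$ and $y\in G_\pm$, and $a=a_o$ for all other pairs. In $K_3\times I$ we then have
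\[
\pl_tu+\LL u=f-f_1-(a_o+b)\Pi_++(a_o-b)\Pi_-,
\]
where
\[
\Pi_\pm=2(h\mp U)^{p-1}J_s(x,G_\pm),\qquad
f_1=2a_o\int_{G_+\cup G_-}\Phi\big(U(x)-U(y)\big)J_s(x,\d y).
\]
The right-hand side vanishes if
\[
b=\frac{f-f_1}{\Pi_++\Pi_-}-a_o\,\frac{\Pi_+-\Pi_-}{\Pi_++\Pi_-}.
\]
The second quotient tends to zero uniformly as $L,H\to\infty$. The first is at most
$C(L)H^{1-p}$ in absolute value. Choosing first $L$ and then $H$ large, we obtain
$|b|\le(C_1-C_o)/2$.
\end{proof}

For small $p$, the operator $\LL_o$ can be unbounded at critical points of a smooth
function. We therefore use a very flat profile.

\begin{lemma}\label{Lm:bump}
Let $\ell=2+1/(p-1)$ and $\phi(x)=(1-|x|^\ell)_+^\ell$. Then $\LL_o\phi\in L^\infty(\rn)$
in the weak sense.
\end{lemma}

\begin{proof}
It suffices to bound $\int_{|h|>\ep}\Phi(\phi(x+h)-\phi(x))|h|^{-N-sp}\,\d h$ uniformly in
$x$ and $\ep$. Let $d=d(x)$ be the distance from $x$ to $\{0\}\cup(\rn\setminus K_1)$. Then
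$|\nabla\phi|$ is comparable to $d^{\ell-1}$, and $|\nabla^2\phi|\le\gm d^{\ell-2}$.

For $|h|\ge d$ we have $|\phi(x+h)-\phi(x)|\le\gm\min\{1,|h|^\ell\}$. Since
$\ell(p-1)>sp$, this region gives a bounded contribution.

For $|h|<d$, write $\phi(x+h)-\phi(x)=z+z'$, with $z=\nabla\phi(x)\cdot h$ and
$|z'|\le\gm d^{\ell-2}|h|^2$. The term $\Phi(z)$ is odd in $h$ and integrates to zero. The
difference $|\Phi(z+z')-\Phi(z)|$ is at most $\gm(|z|+|z'|)^{p-2}|z'|$ if $p\ge2$, and at
most $\gm|z|^{p-2}|z'|$ if $p<2$. With $e=\nabla\phi(x)/|\nabla\phi(x)|$, both are bounded by
\[
\gm\,d^{(\ell-1)(p-1)-1}\,|h|^p\big(1+|e\cdot h/|h||^{p-2}\big).
\]
The power of $d$ is positive, and the angular factor is integrable because $p>1$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
Choose $\tau_0=1$ and $\tau_j$ with $m(\tau_j)=2^{-j}$. Since $m(\tau)/\tau^\vartheta$ is
non-increasing, we have $\tau_{j+1}\le\tau_j/2$ and $m(\tau)\ge\tau$, and the function
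$r(\tau)=(\tau m(\tau)^{p-2})^{1/sp}$ is increasing. Let $r_j=r(\tau_j)\le1$. Take a smooth
$0\le\theta\le1$, compactly supported in $(-1,-\frac12)$, with $\theta(-\frac34)=1$. Define
\[
U(x,t)=\sum_{j=0}^\infty2^{-j}\,\theta(t/\tau_j)\,\phi(x/r_j).
\]
The $j$-th term is supported in the time interval $I_j=(-\tau_j,-\tau_j/2)$, and these
intervals are disjoint. So $U$ is continuous, $0\le U\le1$, $U(\cdot,0)=0$, and
\[
\int[U]_{\rn}^p\,\d t\le\gm\sum_j2^{-jp}\tau_jr_j^{N-sp}=\gm\sum_j4^{-j}r_j^N<\infty .
\]
Since $2^{-j(p-1)}r_j^{-sp}=2^{-j}/\tau_j$, Lemma~\ref{Lm:bump} gives
\[
|\pl_tU+\LL_oU|\le g(t):=\gm\sum_j\frac{2^{-j}}{\tau_j}\,\mathbf 1_{I_j}(t).
\]
For $\tau\in(0,1]$ we have $g(-\tau)\le\gm m(\tau)/\tau$ and
$\int_{-\tau}^0g\le\gm\sum_{\tau_j<2\tau}2^{-j}\le\gm m(\tau)$. Lemma~\ref{Lm:real} provides
a solution $u$ with $\TT\le\gm(1+g)$, which proves the bounds on the tail.

Given $\tau$, let $j$ be the first index with $\tau_j\le\tau$, and take
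$t=-\frac34\tau_j$. Then $u(0,t)=2^{-j}\ge\frac12m(\tau)$. On the other hand $u(0,0)=0$,
and $u(x,t)=0$ for $|x|=r(\tau)\ge r_j$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The functional $\frac{a_o}p[\,\cdot\,]_{\rn}^p$ is convex and lower semicontinuous on
$L^2(\rn)$, and it is finite at $\phi$. By \cite[Theorem~3.6]{Brezis}, it has a gradient
flow $W$ with $W(0)=\phi$, $\pl_tW\in L^2_tL^2_x$ and non-increasing energy. Thus
$\pl_tW+\LL_oW=0$ for $t>0$. Testing with $(W-1)_+$ and $W_-$ gives $0\le W\le1$, and $W$ is
continuous for $t>0$ by Theorem~\ref{Thm:1}. Since $\LL_o\phi\ne0$, $W$ is not stationary.
Hence there are $x_1$ and $0<t_1<t_2$ with
\[
C(t_2-t_1)\le t_2,\qquad W(x_1,t_1)\ne W(x_1,t_2).
\]
Extend $W$ by $(1+t)_+\phi$ for $t<0$. The function $U_\ep(x,t)=W(x/\ep,t/\ep^{sp})$
satisfies the hypotheses of Lemma~\ref{Lm:real} on $I=[-1,1]$, with
$g=\gm\ep^{-sp}\mathbf 1_{(-\ep^{sp},0)}$. We obtain solutions $u_\ep$ whose tails are
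bounded in $L^1(-1,1)$ and in $L^\infty(0,1)$, uniformly in $\ep$.

At the vertex $(\ep x_1,\ep^{sp}t_2)$ we can therefore satisfy \eqref{Eq:omega} with $R$ and
$\om$ independent of small $\ep$. For $\tau=\ep^{sp}(t_2-t_1)$ we have
$\om(\tau/S)^\al+\Tail(C\tau)\to0$ as $\ep\to0$. However, the oscillation of $u_\ep$ in
$Q(r,\tau)$ is at least $|W(x_1,t_1)-W(x_1,t_2)|$ for every $r>0$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:3}}

We work in the class $J=J_s$, $C_o\le a\le C_1$, and constants may depend on $s$ and $\al$.
Note that $\be(\al)$ is increasing in $\al$, and that $\al<1$ is equivalent to
$\be(\al)(p-1)<sp$. In particular, $({\rm L}_\al)$ holds for all $\al<\al_*$, and
\eqref{Eq:growth} makes the tail locally bounded in time.

\subsection{Below the Threshold}\label{S:below}
We show that $({\rm L}_\al)$ makes $\al$ a decay exponent. By Section~\ref{S:mod}, this
gives the conclusion of Theorem~\ref{Thm:1} for every $\al<\al_*$.

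Suppose that Definition~\ref{Def:decay} fails with $\ep=1/j$, for some $u_j$, $f_j$, $D_j$
and $\tau_j$, for every $j\ge2$. Write $o_j(\sig)=\osc_{P_\sig}u_j$. The set of
$\sig\in[\tau_j,1]$ with $o_j(\sig)>\sig^\al$ is not empty. Choose $\sig_j$ in this set,
larger than half of its supremum. Then
\[
\sig_j^\al<1/j,\qquad o_j(\sig)\le(2\sig)^\al\quad\text{for }\sig\in[\sig_j,1].
\]
The functions $u_j$ are continuous by Section~\ref{S:mod}. Define
\[
U_j(x,t)=\sig_j^{-\al}\Big(u_j\big(\rho(\sig_j)x,\sig_jt\big)-u_j(0,0)\Big).
\]
They satisfy \eqref{Eq:loc} in $P_{1/\sig_j}$, with coefficients $a_j$, right-hand sides
$F_j$ and sets $\widetilde D_j=D_j/\rho(\sig_j)$. We have $\osc_{P_1}U_j\ge1$ and
\begin{equation}\label{Eq:Uj}
|U_j(x,t)|\le2\max\big\{1,|t|^\al,|x|^\be\big\}\qquad\text{in }\widetilde D_j\times[-1/\sig_j,0].
\end{equation}
Indeed, for $|x|<\rho(1/\sig_j)$ this follows from the bound on $o_j$, and otherwise
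$|U_j|\le\sig_j^{-\al}\le|x|^\be$. By \eqref{Eq:decay}, for each $B\ge1$ and large $j$,
\begin{equation}\label{Eq:Fj}
\int_{-B}^0\|F_j(\cdot,t)\|_{L^\infty(K_{\rho(B)})}\,\d t\le3B^\al/j .
\end{equation}

Fix $B$, and replace $\widetilde D_j$ by $K_{2\rho(B)}$ in the equation in $P_B$. By
\eqref{Eq:Uj}, this adds to $F_j$ a function that is bounded uniformly in $j$. The
right-hand sides are thus equi-integrable, and the $U_j$ are locally equicontinuous by
\eqref{Eq:mu}. Their energies $\int[U_j]^p_{K_r}\,\d t$ on compact cylinders are also
bounded. To see this, rescale, add a constant, apply Lemma~\ref{Lm:shift}, and use
Proposition~\ref{Prop:energy} with a level $k$ above the supremum, for which
$e_{k,r}=k^{-p}[v]^p_{K_r}$.

Along a subsequence, $U_j\to U$ uniformly on compact subsets of $\rn\times(-\infty,0]$, and
$a_j\to a$ weakly-$*$ in $L^\infty$ on bounded time intervals. The limit $a$ is symmetric,
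and $C_o\le a\le C_1$. The function $U$ satisfies \eqref{Eq:growth} and
$\osc_{P_1}U\ge1$, and it has locally finite energy by Fatou's lemma.

Let $\vp$ be a smooth testing function, and split $\int\EE_{\widetilde D_j}(U_j,\vp)\,\d t$
into three parts. By H\"older's inequality and the energy bound, the pairs with
$|x-y|<\dl$ contribute $O(\dl^{1-s})$. By \eqref{Eq:Uj}, the pairs with $|x-y|>1/\dl$
contribute $O(\dl^{sp-\be(p-1)})$. Both bounds are uniform in $j$ and hold for $U$ as well.
The remaining part converges, by the uniform convergence of $U_j$ and the weak-$*$
convergence of $a_j$. Together with \eqref{Eq:Fj}, this shows that $U$ satisfies the weak
formulation for smooth $\vp$. By mollification, it does so for all testing functions. So
$U$ is a non-constant solution, which contradicts $({\rm L}_\al)$.

\subsection{Above the Threshold}
Suppose that the conclusion of Theorem~\ref{Thm:1} holds with some $\al\in(0,1)$. We prove
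$({\rm L}_{\al'})$ for all $\al'<\al$. This gives $\al\le\al_*$, and in particular
$\al_*>0$.

Let $U$ satisfy \eqref{Eq:growth} with the exponent $\al'$. For $A,S\ge1$, put
$\om=AS^{\al'}$ and $R^{sp}=\om^{p-2}S$. Then $R^{\be(\al')}=A^{\theta}S^{\al'}$, where
$\theta=(p-2)\al'/(1+(p-2)\al')<1$. Hence
\[
1+S^{\al'}+R^{\be(\al')}\le\dl_A\,\om,\qquad\dl_A:=2A^{-1}+A^{\theta-1}.
\]
By \eqref{Eq:growth}, we have $|U|\le C\dl_A\om$ in $Q(2R,S)$ and
$\TT\le C(\dl_A\om)^{p-1}R^{-sp}=C\dl_A^{p-1}\om/S$, with $C$ independent of $A$ and $S$. Fix
$A$ so large that $|U|\le\om/2$ and $\TT\le\om/(2S)$. Then \eqref{Eq:omega} holds, and
$\Omega(\tau)\le2AS^{\al'-\al}\tau^\al$.

Given $r,\mu>0$, take any $\tau\ge\mu^{2-p}r^{sp}$. For large $S$ we have $\tau\le S$,
$r\le R$ and $\Omega(\tau)\le\mu$, so that $\osc_{Q(r,\tau)}U\le\gm\mu$. Since $r$ and $\mu$
are arbitrary and $\tau$ is arbitrarily large, $U$ is constant.

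\subsection{Constant Coefficients}
Let $C_o=C_1$ and $\Theta=\min\{1,sp/(p-1)\}$. We use the following interior estimate,
proved in \cite{Tav} for $p\ge2$, building on \cite{BLS}, and in \cite[Theorem~1.1]{GLT}
for $p<2$. Let $0<\dl<\Theta$. Suppose $U$ is a weak solution in $K_4\times(-1,0]$, with
$|U|\le M$ there, and
\[
\sup_{-1<t\le0}\int_{\rn\setminus K_4}|U(y,t)|^{p-1}|y|^{-N-sp}\,\d y\le M .
\]
Then $[U(\cdot,0)]_{C^\dl(K_1)}\le C(s,p,N,C_o,\dl,M)$.

Let $U$ satisfy \eqref{Eq:growth} with $\be=\be(\al)<\dl<\Theta$, and fix $(x_o,t_o)$. The
functions $B^{-\al}U(x_o+\rho(B)x,t_o+Bt)$, $B\ge1$, satisfy these hypotheses with one and
the same $M$. Hence, for each $h$ and large $B$,
\[
|U(x_o+h,t_o)-U(x_o,t_o)|\le C|h|^\dl B^{\al(1-\dl/\be)},
\]
which tends to zero as $B\to\infty$. So $U$ does not depend on $x$, and then, by the
equation, it does not depend on $t$. This proves $\be(\al_*)\ge\Theta$. Conversely,
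$\be(\al_*)\le\be(1)=sp/(p-1)$. If $sp>p-1$, then $U=x_1$ is a solution, and so
$\be(\al_*)\le1$.\qed

\section{Proof of Theorem~\ref{Thm:4}}

By \eqref{Eq:scale} we may assume $R=S=\om=1$.

\begin{proof}[Proof of {\rm(i)}]
H\"older's inequality gives $\Tail(\sig)\le\sig^{1-1/q}\le\sig^\vartheta$. Hence
$\Omega(\sig)\le2\sig^\vartheta$ for $\sig\in(0,1]$. Put
$\sig=\max\{\tau,2^{1/(p-1)}r^{\be(\vartheta)/\vartheta}\}$ and $\mu=2\sig^\vartheta$, so
that $r^{sp}\le\mu^{p-2}\sig$. If $\sig\le1$, the estimate follows from \eqref{Eq:est} in
$Q(r,\sig)$. If $\sig>1$, it is trivial.

For the last assertion, take $m(\tau)=\tau^{\vartheta'}$ with $1-1/q<\vartheta'<1$ in
Theorem~\ref{Thm:2}(i). The resulting solution has $\TT\le C|t|^{\vartheta'-1}\in L^q$. Its
H\"older exponent is at most $\vartheta'$ in time, and at most $\be(\vartheta')$ in space.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
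Let $\al<\al_*$ satisfy $\be(\al)=\be_o$. By Section~\ref{S:below}, $\al$ is a decay
exponent, with some constant $\ep$. Take $G=K_1$, $D=K_2$ and $f$ as in \eqref{Eq:f}. The
function
\[
v(x,t)=u(x,t)-\int_{-1}^tf(0,t')\,\d t'
\]
is bounded by a constant $\gm$, and it satisfies \eqref{Eq:loc} with the right-hand side
$f_o(x,t)=f(x,t)-f(0,t)$.

Let $z=|u(x,t)-u(0,t)|=|v(x,t)-v(0,t)|$. For $|x|<1$ and $|y|\ge2$, the kernel
$a(x,y,t)|x-y|^{-N-sp}$ differs from its value at $x=0$ by at most
$\gm|x|^\kappa|y|^{-N-sp}$. If $p\le2$, then $\Phi$ is H\"older continuous with exponent
$p-1$. If $p>2$, we use the mean value theorem and H\"older's inequality in $y$. This gives
\[
|f_o(x,t)|\le\gm|x|^\kappa(1+\TT(t))+
\begin{cases}
\gm z^{p-1}&\text{if }p\le2,\\[2pt]
\gm z\,(1+\TT(t))^{\frac{p-2}{p-1}}&\text{if }p>2.
\end{cases}
\]

Fix $\om_0\ge1$ such that the oscillation of $v$ is at most $\ep\om_0$. Let
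$\rho_0^{sp}=\om_0^{p-2}\tau_0$, where $\tau_0$ is small. For $\sig\in(0,1]$ put
\[
\rho=\rho_0\sig^{\al/\be_o},\qquad\tau=\tau_0\sig,\qquad w=\om_0\sig^\al,\qquad o=\osc_{Q(\rho,\tau)}v .
\]
Since $\be_o\le\kappa$, we have $\rho^\kappa\le\rho_0^\kappa w$. If $p\le2$, then
$\tau o^{p-1}=\rho^{sp}w^{2-p}o^{p-1}\le\rho_0^{sp}(w+o)$. If $p>2$, then
$\int_{-\tau}^0(1+\TT)^{(p-2)/(p-1)}\d t\le2\tau_0^{1/(p-1)}$. In both cases,
\[
\int_{-\tau}^0\|f_o(\cdot,t)\|_{L^\infty(K_\rho)}\,\d t
\le\gm\big(\rho_0^\kappa+\rho_0^{sp}+\tau_0^{1/(p-1)}\big)(w+o)\le\ep(w+o),
\]
once $\tau_0$ is fixed small enough. This is \eqref{Eq:decay} for
$v(\rho_0x,\tau_0t)/\om_0$, at every scale $\sig\in(0,1]$. Hence
$o\le w=\om_0(\rho/\rho_0)^{\be_o}$ for all $\rho\le\rho_0$. Since $u(\cdot,0)$ and
$v(\cdot,0)$ differ by a constant, the estimate follows for $r\le\rho_0$. It is trivial for
larger $r$. The statement on the fractional $p$-Laplacian is the case $\kappa=1$, combined
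with Theorem~\ref{Thm:3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APT} K. Adimurthi, H. Prasad and V. Tewary, \emph{Local H\"older regularity for
nonlocal parabolic $p$-Laplace equations}, arXiv:2205.09695.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Limiting embedding theorems
for $W^{s,p}$ when $s\uparrow1$ and applications}, J. Anal. Math. 87 (2002), 77--101.

\bibitem{BLS} L. Brasco, E. Lindgren and M. Str\"omqvist, \emph{Continuity of solutions to
a nonlinear fractional diffusion equation}, J. Evol. Equ. 21 (2021), 4319--4381.

\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BK} S.-S. Byun and K. Kim, \emph{A H\"older estimate with an optimal tail for
nonlocal parabolic $p$-Laplace equations}, Ann. Mat. Pura Appl. 203 (2024), 109--147.

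\bibitem{CCV} L. Caffarelli, C. H. Chan and A. Vasseur, \emph{Regularity theory for
parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.

\bibitem{CK} J. Chaker and M. Kim, \emph{Regularity estimates for fractional orthotropic
$p$-Laplacians of mixed order}, arXiv:2104.07507.

\bibitem{Cozzi} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers
and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes},
J. Funct. Anal. 272 (2017), 4762--4837.

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, \emph{Local behavior of fractional
$p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1279--1299.

\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Harnack's Inequality for
Degenerate and Singular Parabolic Equations}, Springer, New York, 2012.

\bibitem{DKLN} L. Diening, K. Kim, H.-S. Lee and S. Nowak, \emph{Gradient estimates for
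parabolic nonlinear nonlocal equations}, arXiv:2409.18059.

\bibitem{FK} M. Felsinger and M. Kassmann, \emph{Local regularity for parabolic nonlocal
operators}, Comm. Partial Differential Equations 38 (2013), 1539--1573.

\bibitem{GLT} P. Garain, E. Lindgren and A. Tavakoli, \emph{Higher H\"older regularity for
a subquadratic nonlocal parabolic equation}, arXiv:2404.16640.

\bibitem{JSU} D. Jesus, A. Sobral and J. M. Urbano, \emph{Fractional $p$-caloric functions
are Lipschitz}, arXiv:2603.12065.

\bibitem{KS} M. Kassmann and R. W. Schwab, \emph{Regularity results for nonlocal parabolic
equations}, Riv. Mat. Univ. Parma 5 (2014), 183--212.

\bibitem{KW} M. Kassmann and M. Weidner, \emph{The parabolic Harnack inequality for
nonlocal equations}, Duke Math. J. 173 (2024), 3413--3451.

\bibitem{KWZ1} T. Kumagai, J. Wang and M. Zhang, \emph{Local boundedness of solutions to
parabolic equations associated with fractional $p$-Laplacian type operators},
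arXiv:2412.03770.

\bibitem{KWZ2} T. Kumagai, J. Wang and M. Zhang, \emph{H\"older regularity of solutions to
parabolic equations associated with fractional $p$-Laplacian type operators},
arXiv:2610.13539.

\bibitem{Li} Z. Li, \emph{Continuity of solutions to nonlocal nonlinear diffusion
equations}, arXiv:2611.11235.

\bibitem{Liao-H} N. Liao, \emph{H\"older regularity for parabolic fractional
$p$-Laplacian}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{Liao-mod} N. Liao, \emph{On the modulus of continuity of solutions to nonlocal
parabolic equations}, J. Lond. Math. Soc. 110 (2024).

\bibitem{Ponce} A. C. Ponce, \emph{An estimate in the spirit of Poincar\'e's inequality},
J. Eur. Math. Soc. 6 (2004), 1--15.

\bibitem{Pr-L} H. Prasad, \emph{Lipschitz regularity for parabolic fractional $p$-Laplace
equations}, arXiv:2603.21956.

\bibitem{Pr-H} H. Prasad, \emph{Harnack inequality for parabolic fractional $p$-Laplace
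equations}, arXiv:2609.15694.

\bibitem{Schleef} L. Schleef, \emph{H\"older regularity for nonlocal equations governed by
measures and non-standard growth}, arXiv:2608.28336.

\bibitem{Serra} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic
equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015),
615--629.

\bibitem{Sil} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential
equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006), 1155--1174.

\bibitem{Simon} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial
Differential Equations 5 (1997), 391--407.

\bibitem{Tav} A. Tavakoli, \emph{A perturbative approach to H\"older continuity of
solutions to a nonlocal $p$-parabolic equation}, arXiv:2301.03993.

\end{thebibliography}
\end{document}
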